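\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, a4wide, tikz, hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathrm{G}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tZ}{\mathsf{Z}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\fg}{\mathbf{g}}
\newcommand{\fm}{\mathbf{m}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{A short proof of the Hamiltonicity of graph associahedra}
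\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vertices of the associahedron of a graph are its maximal tubings, and the edges are the flips between them. Manneville and Pilaud proved that this polytope has a Hamiltonian cycle whenever the graph has at least two edges. We give a short and self-contained proof of their theorem. It builds one cycle for each connected induced subgraph and reuses it in all larger ones. The only base cases are the point, the segment, the pentagon and the hexagon.

\medskip
\noindent
{\sc keywords.}
Graph associahedron, flip graph, elimination tree, Hamiltonian cycle.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \defn{permutahedron} and the \defn{associahedron} are two simple polytopes whose graphs describe familiar local moves: adjacent transpositions of permutations for the first, and flips of triangulations of a convex polygon for the second. From dimension two on, both graphs are Hamiltonian. For permutations, this goes back to H.~Steinhaus~\cite{Steinhaus}, S.~M.~Johnson~\cite{Johnson} and H.~F.~Trotter~\cite{Trotter}. For triangulations, it is a theorem of J.~Lucas~\cite{Lucas}, with other proofs by F.~Hurtado and M.~Noy~\cite{HurtadoNoy} and by S.~Backman, H.~P.~Hoang and D.~Poliakova~\cite{BackmanHoangPoliakova}. The survey~\cite{Mutze} places these results in the theory of Gray codes.

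Both polytopes are \defn{graph associahedra} in the sense of M.~Carr and S.~Devadoss~\cite{CarrDevadoss, Devadoss}, see also~\cite{Postnikov}. They arise from complete graphs and from paths respectively. The $1$-skeleton of the associahedron of a finite simple graph~$\G$ is the \defn{flip graph}~$\F(\G)$ on the maximal tubings of~$\G$, whose definition is recalled in Section~\ref{sec:preliminaries}. The subject of this paper is the following result of T.~Manneville and V.~Pilaud~\cite[Theorem~4]{MannevillePilaud}.

\begin{theorem}
\label{theo:main}
If a graph~$\G$ has two or more edges, then~$\F(\G)$ has a Hamiltonian cycle.
\end{theorem}

The original proof sorts the maximal tubings by their root, takes a Hamiltonian cycle in each class, and merges these cycles along squares. To ensure that suitable squares exist, its induction hypothesis allows two flips of a certain type to be prescribed in the cycle. Maintaining this hypothesis requires two long case analyses, a separate induction for stars, and a special study of the graphs on four, five and six vertices. Later, J.~Cardinal, A.~Merino and T.~M\"utze~\cite{CardinalMerinoMutze} found a short construction for chordal graphs. It yields a Hamiltonian path, and a cycle if the graph is also $2$-connected. We are not aware of a proof for all graphs other than the original one.

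In Section~\ref{sec:hamiltonicity}, we prove Theorem~\ref{theo:main} with a single induction starting from graphs on at most three vertices. We borrow from~\cite{MannevillePilaud} the decomposition by roots, the merging along squares, and the use of a pentagon to reach the center of a star, but we rely on none of its statements. Merging cycles along the edges of an auxiliary tree is also a standard device, see for instance~\cite[Lemma~8]{Verhoeff}. The new point is the way to find the squares. We fix one cycle for each connected induced subgraph, so that two cycles to be merged have been built from a common smaller one. They both retain a marked flip of this smaller cycle, and its two images are opposite sides of a square. This handles the roots which do not disconnect the graph, and each remaining root is then added by one detour. In particular, we neither need nor reprove the auxiliary statement of~\cite{MannevillePilaud} on prescribed pairs of flips.

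\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Tubings and flip graphs}

Fix a finite simple graph~$\G$ on a linearly ordered vertex set~$\V$. We identify a subset~$W \subseteq \V$ with the subgraph that it induces, and write~$W-v$ for~$W \ssm \{v\}$. A \defn{tube} is a non-empty connected subset of~$\V$. Two tubes are \defn{compatible} if one contains the other or if their union is not a tube. A \defn{tubing} on~$W$ is a family of pairwise compatible tubes contained in~$W$. Note that an inclusion maximal tubing on~$W$ contains all components of~$W$.

The vertices of the \defn{flip graph}~$\F(W)$ are the maximal tubings on~$W$. Two of them are adjacent when one is obtained from the other by replacing a single tube. The edges of~$\F(W)$ are called \defn{flips}, and~$\F(\G)$ stands for~$\F(\V)$. For a tube~$U$, the graph~$\F(U)$ is a point if~$|U| = 1$, a single flip if~$|U| = 2$, and a pentagon or a hexagon if~$|U| = 3$.

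Tubes in different components of~$W$ are always compatible. Hence~$\F(W)$ is the Cartesian product of the graphs~$\F(D)$ over the components~$D$ of~$W$. If~$\ff = \{\tS, \tS'\}$ is a flip of such a factor~$\F(D)$, a \defn{copy} of~$\ff$ in~$\F(W)$ is a flip~$\{\tS \cup \tR, \tS' \cup \tR\}$, where~$\tR$ is a maximal tubing on~$W \ssm D$.

\subsection{Roots}

For~$v \in W$ and a maximal tubing~$\T$ on~$W-v$, let~$v\T$ be obtained by adding to~$\T$ the component of~$W$ which contains~$v$. This notation can be iterated: $uv\T$ means~$u(v\T)$, where~$\T$ is a maximal tubing on~$W-u-v$. The following facts are well known.

\begin{lemma}
\label{lem:roots}
The map~$\T \mapsto v\T$ embeds~$\F(W-v)$ in~$\F(W)$. Moreover, if~$U$ is a tube, then
\begin{enumerate}[(i)]
\item every maximal tubing on~$U$ has the form~$v\T$ for exactly one vertex~$v \in U$, called its \defn{root};
\item for distinct~$u,v \in U$ and any maximal tubing~$\T$ on~$U-u-v$, the pair~$[uv]\T := \{uv\T, vu\T\}$ is a flip of~$\F(U)$.
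\end{enumerate}
\end{lemma}

\begin{proof}
By the product decomposition, we may assume that~$W = U$ is a tube. A tube~$K \subsetneq U$ containing~$v$ fails to contain some component of~$U-v$, and is then incompatible with it. So~$v\T$ is a maximal tubing, and the map clearly preserves adjacency.

Let~$\tS$ be a maximal tubing on~$U$. The maximal members of~$\tS \ssm \{U\}$ are pairwise disjoint and non-adjacent, so they miss some vertex~$v$ of the connected set~$U$. Then~$\tS \ssm \{U\}$ is a maximal tubing on~$U-v$. It covers~$U-v$, so~$v$ is unique. This proves~(i).

For~(ii), each of~$uv\T$ and~$vu\T$ consists of~$\T \cup \{U\}$ and one more tube. This tube contains~$v$ but not~$u$ in the first case, and~$u$ but not~$v$ in the second.
\end{proof}

We also write~$v\fg$ and~$v\Ham$ for the images of a flip~$\fg$ and of a subgraph~$\Ham$ of~$\F(W-v)$.

\subsection{Bridges}

Let~$u,v$ be distinct vertices of a tube~$U$, and let~$\fg = \{\T, \T'\}$ be a flip of~$\F(U-u-v)$. The flips~$uv\fg$, $[uv]\T$, $vu\fg$ and~$[uv]\T'$ form a square of~$\F(U)$, see Figure~\ref{fig:gluing}\,(left). We call it a \defn{bridge}, extending the terminology of~\cite{MannevillePilaud} to an arbitrary flip~$\fg$.

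Suppose that a cycle contains~$uv\fg$, and that a path disjoint from this cycle joins the two ends of~$vu\fg$. Replacing~$uv\fg$ by~$[uv]\T$, the path, and~$[uv]\T'$ gives a cycle through the vertices of both. In particular, two disjoint cycles containing~$uv\fg$ and~$vu\fg$ respectively can be merged into one, and only these two flips are deleted.

\begin{figure}[h]
\centering
\begin{tikzpicture}[every node/.style={inner sep=3pt}]
\node (a) at (0,1.6) {$uv\T$};
\node (b) at (0,0) {$uv\T'$};
\node (c) at (2.8,1.6) {$vu\T$};
\node (d) at (2.8,0) {$vu\T'$};
\draw[dashed] (a) -- (b) (c) -- (d);
\draw[thick] (a) -- (c) (b) -- (d);
\node (z) at (8,2.2) {$cuv\tZ = cvu\tZ$};
\node (p) at (6.4,1.2) {$ucv\tZ$};
\node (q) at (6.4,0) {$uvc\tZ$};
\node (r) at (9.6,1.2) {$vcu\tZ$};
\node (s) at (9.6,0) {$vuc\tZ$};
\draw[dashed] (p) -- (q) (r) -- (s);
\draw[thick] (p) -- (z) (z) -- (r) (q) -- (s);
\end{tikzpicture}
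\caption{A bridge (left) and the pentagon used for stars (right). The dashed flips are deleted and the solid ones are inserted.}
\label{fig:gluing}
\end{figure}

\section{Hamiltonicity}
\label{sec:hamiltonicity}

\subsection{Strategy}

Let~$U$ be a tube with~$|U| \ge 2$. A vertex~$v \in U$ is a \defn{non-cut vertex} of~$U$ if~$U-v$ is a tube, and a \defn{cut vertex} otherwise. We call~$U$ a \defn{star} if~$|U| \ge 3$ and~$U-c$ has no edge for some~$c \in U$. The \defn{center}~$c$ is then the only cut vertex, and the other vertices are the \defn{leaves}.

We construct by induction a Hamiltonian cycle for each tube with at least three vertices, and record which flips it inherits from the smaller tubes.

\begin{proposition}
\label{prop:main}
One can choose a subgraph~$\Ham(U)$ of~$\F(U)$ for every tube~$U$, equal to~$\F(U)$ if~$|U| \le 2$ and to a Hamiltonian cycle if~$|U| \ge 3$, with the following properties. If~$|U| \ge 2$, then
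\begin{enumerate}
\item[(H0)] $\Ham(U)$ has a \defn{marked flip}~$\fm(U)$ whose ends have two distinct non-cut vertices of~$U$ as roots.
\end{enumerate}
If~$|U| \ge 3$, then~$\Ham(U)$ contains
\begin{enumerate}
\item[(H1)] the flip~$v\,\fm(U-v)$, for each non-cut vertex~$v$ of~$U$;
\item[(H2)] a flip~$v\fg$ where~$\fg$ is a copy in~$\F(U-v)$ of a flip of~$\Ham(D)$, for each~$v \in U$ and each component~$D$ of~$U-v$ with~$|D| \ge 2$;
\item[(H3)] the flip~$[cu]\T$, if~$U$ is a star with center~$c$ and smallest leaf~$u$. Here~$\T$ is the only maximal tubing on~$U-c-u$.
\end{enumerate}
\end{proposition}

Property~(H1) provides the bridges between non-cut roots, (H2) those leading to cut roots, and~(H3) serves for the center of a star. The induction works because bridges only consume flips which keep the root of~$U-v$, whereas~$\fm(U-v)$ changes this root.

\subsection{Disconnected graphs}

We use a folklore property of Cartesian products, both for~$\G$ itself and for the graphs left by the removal of a cut vertex.

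\begin{lemma}
\label{lem:product}
In a Cartesian product of points, single edges and cycles, the two ends of any edge are joined by a Hamiltonian path.
\end{lemma}

\begin{proof}
We argue by induction on the number of factors. Write the product as~$A \times B$, where~$A$ is the factor in which the given edge moves. The edge is~$\{(x_1,y_1), (x_r,y_1)\}$ for some Hamiltonian path~$x_1, \dots, x_r$ of~$A$, and~$x_1$ is adjacent to both~$x_2$ and~$x_r$ (which may coincide). The graph~$B$ has a Hamiltonian path~$y_1, \dots, y_k$ starting at~$y_1$: either~$B$ is a point, or we apply the induction hypothesis to an edge at~$y_1$. Now follow~$(x_1,y_1), \dots, (x_1,y_k)$. Then, for~$j = k, \dots, 1$, run through~$(x_2,y_j), \dots, (x_r,y_j)$, forwards if~$j$ is odd and backwards if~$j$ is even. This is a Hamiltonian path ending at~$(x_r,y_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main} from Proposition~\ref{prop:main}]
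The product of the graphs~$\Ham(D)$ over the components~$D$ of~$\G$ is a spanning subgraph of~$\F(\G)$. Since~$\G$ has at least two edges, one factor is a cycle or two factors are single flips, so this product has at least four vertices. Any of its edges thus forms a Hamiltonian cycle with the path given by Lemma~\ref{lem:product}.
\end{proof}

\subsection{Non-cut vertices}

If~$K \subsetneq U$ are tubes, we can grow~$K$ into~$U$ by adding one vertex at a time, each adjacent to the current set. Looking at the last vertex added, we see that
\begin{equation}
\label{eq:grow}
\text{$U$ has a non-cut vertex outside~$K$.} \tag{$\ast$}
\end{equation}
In particular, a tube with at least two vertices has at least two non-cut vertices. Let~$N(U)$ be the graph on the non-cut vertices of~$U$ in which~$u$ and~$v$ are adjacent when~$U-u-v$ is a tube.

\begin{lemma}
\label{lem:connected}
For any tube~$U$ with~$|U| \ge 3$, the graph~$N(U)$ is connected.
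\end{lemma}

\begin{proof}
List~$U$ as~$u_1, \dots, u_n$ so that every initial segment is a tube. Then~$u_n$ is a non-cut vertex, and it suffices to show that any other non-cut vertex~$u_i$ is adjacent in~$N(U)$ to some~$u_j$ with~$j > i$. Let~$K = \{u_1, \dots, u_{i-1}\}$ if~$i > 1$, and~$K = \{u_2\}$ if~$i = 1$. This tube contains a neighbor of~$u_i$ in~$\G$, and avoids~$u_i$ and~$u_n$. By~\eqref{eq:grow}, the tube~$U-u_i$ has a non-cut vertex~$u_j \notin K$, and necessarily~$j > i$. The tube~$U-u_i-u_j$ contains~$K$, so adding~$u_i$ to it shows that~$U-u_j$ is a tube. Hence~$u_j$ is a vertex of~$N(U)$ adjacent to~$u_i$.
\end{proof}

\subsection{Generic proof}
\label{subsec:generic}

We prove Proposition~\ref{prop:main} by induction on~$|U|$. If~$|U| \le 3$, take~$\Ham(U) = \F(U)$. If moreover~$|U| \ge 2$, mark a flip~$[uv]\T$ where~$u,v$ are non-cut vertices. Properties (H1)--(H3) hold for~$|U| = 3$ since no flip is omitted.

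Let now~$|U| \ge 4$, all smaller tubes having been treated. We assume here that~$U$ is not a star. For each non-cut vertex~$u$ of~$U$, the cycle~$\Ham_u := u\,\Ham(U-u)$ visits exactly the maximal tubings with root~$u$. Observe that
\begin{equation}
\label{eq:distinct}
\begin{minipage}{.85\textwidth}
for fixed~$u$, flips of the form~$uv\fg$ with different vertices~$v$ are different, and none of them is~$u\,\fm(U-u)$.
\end{minipage}
\tag{$\ast\ast$}
\end{equation}
Indeed, both ends of~$v\fg$ have root~$v$ in the tube~$U-u$, while the ends of~$\fm(U-u)$ have distinct roots. For each ordered pair~$(u,v)$, we will delete at most one flip of the form~$uv\fg$ from~$\Ham_u$. By~\eqref{eq:distinct}, each of these flips is therefore still present when we need it.

\para{Step 1: non-cut roots.}
Choose a spanning tree of~$N(U)$ by Lemma~\ref{lem:connected}. For an edge~$\{u,v\}$ of this tree, $U-u-v$ is a tube with at least two vertices. Let~$\fg = \fm(U-u-v)$. By~(H1) for~$U-u$ and for~$U-v$, the cycle~$\Ham_u$ contains~$uv\fg$ and the cycle~$\Ham_v$ contains~$vu\fg$. We use the corresponding bridges one after the other. Since they follow the edges of a tree, each merges two different cycles. We end with a single cycle through all maximal tubings whose root is a non-cut vertex.

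\para{Step 2: cut roots.}
Consider in turn each cut vertex~$w$ of~$U$. As~$U$ is not a star, $U-w$ has a component~$D$ with~$|D| \ge 2$. The tube~$D \cup \{w\}$ is not all of~$U$, so by~\eqref{eq:grow} there is a non-cut vertex~$u$ of~$U$ outside it. Then~$D$ is also a component of~$U-u-w$. By~(H2) for~$U-u$, the cycle~$\Ham_u$ contains a flip~$uw\fg$, where~$\fg$ is a copy in~$\F(U-u-w)$ of a flip~$\ff$ of~$\Ham(D)$.

Since~$u \notin D$, the flip~$u\fg$ is a copy of~$\ff$ in~$\F(U-w)$. It thus belongs to the product of the graphs~$\Ham(D')$ over the components~$D'$ of~$U-w$. By Lemma~\ref{lem:product}, this product has a Hamiltonian path~$P_w$ joining the ends of~$u\fg$. The path~$wP_w$ visits exactly the maximal tubings with root~$w$, and joins the ends of~$wu\fg$. Using the bridge, we insert it in the current cycle in place of~$uw\fg$.

\para{Conclusion.}
By Lemma~\ref{lem:roots}\,(i), the result is a Hamiltonian cycle~$\Ham(U)$ of~$\F(U)$. Only flips of the cycles~$\Ham_u$ were deleted, so all inserted flips remain. The tree has at least one edge, and marking any flip inserted in Step~1 gives~(H0). Property~(H1) follows from~\eqref{eq:distinct}, and it implies~(H2) for non-cut vertices. For a cut vertex~$w$ and a component~$D'$ of~$U-w$ with~$|D'| \ge 2$, the Hamiltonian path~$P_w$ must move at least once in the factor~$\Ham(D')$, which gives~(H2) for~$w$. Property~(H3) is void.

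\subsection{Stars}

It remains to treat a star~$U$ with~$|U| \ge 4$. Let~$c$ be its center and~$u < v$ its two smallest leaves. There is only one maximal tubing with root~$c$, namely~$cuv\tZ = cvu\tZ$, where~$\tZ$ is the only maximal tubing on~$U-c-u-v$. We pick it up during Step~1 and omit Step~2.

The graph~$N(U)$ is complete, so we can choose its spanning tree to contain~$\{u,v\}$. The smallest leaves of the stars~$U-u$ and~$U-v$ are~$v$ and~$u$ respectively. By~(H3), the cycle~$\Ham_u$ contains~$u[cv]\tZ$ and the cycle~$\Ham_v$ contains~$v[cu]\tZ$. Instead of using a bridge for~$\{u,v\}$, we delete these two flips and insert
\[
[cu]v\tZ, \qquad [cv]u\tZ \qquad\text{and}\qquad [uv]c\tZ,
\]
see Figure~\ref{fig:gluing}\,(right). This merges~$\Ham_u$, $\Ham_v$ and the tubing with root~$c$ into one cycle.

The flip~$[cv]\tZ$ changes the root of~$U-u$, so no bridge needs~$u[cv]\tZ$. It also differs from~$\fm(U-u)$, because~$c$ is a cut vertex of~$U-u$. The same holds with~$u$ and~$v$ exchanged. We can thus treat the other edges of the tree as in Step~1, and we obtain a Hamiltonian cycle~$\Ham(U)$ satisfying~(H1). As before, (H2) follows for the leaves, and it is void for~$c$. Finally, marking~$[uv]c\tZ$ gives~(H0), and the inserted flip~$[cu]v\tZ$ gives~(H3). This completes the proof of Proposition~\ref{prop:main}, and hence of Theorem~\ref{theo:main}. \qed

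\begin{example}
Let~$\G$ be the path with edges~$12$, $23$, $34$, and write the maximal tubing~$v_1v_2v_3v_4\varnothing$ as the word~$v_1v_2v_3v_4$. The non-cut vertices are~$1$ and~$4$. Step~1 merges the pentagons~$\Ham_1$ and~$\Ham_4$ by deleting~$\{1423, 1432\}$ and~$\{4123, 4132\}$. Step~2 inserts the two tubings with root~$2$ between~$1234$ and~$1243$, and the two with root~$3$ between~$4321$ and~$4312$. We get the Hamiltonian cycle
\[
1324,\ 1234,\ 2134,\ 2143,\ 1243,\ 1423,\ 4123,\ 4213,\ 4321,\ 3421,\ 3412,\ 4312,\ 4132,\ 1432
\]
of the $3$-dimensional associahedron.
\end{example}

\end{document}
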